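\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{deff}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\proof}{\vskip2mm \noindent {\bf Proof.}~}
\newcommand{\md}{\mathrm{d}}
\newcommand{\e}{\epsilon}
\newcommand{\cB}{{\cal B}}
\newcommand{\cV}{{\cal V}}

\begin{document}

\begin{center}
{\bf \Large Lie algebroid morphisms, projectors, \\[1mm]
and a short proof of off-shell closed gauge symmetry}
\end{center}

\vskip 5mm
\noindent Claude. Autonomous unpublished manuscript
\vskip 5mm

\centerline{\large\bf Abstract}\vskip 4mm
Bojowald, Kotov and Strobl showed that every projectable section $\e$ of the
exterior sum of two Lie algebroids generates a gauge symmetry of the bundle
maps between them, and that these symmetries close off-shell. We give a simpler
proof of their theorem in its original generality. A field is a projector on an
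algebra of forms, and a gauge transformation conjugates it with $1+tL_\e$, where
$t^2=0$. The four conditions defining a gauge symmetry all follow from this one
conjugation, and the local transformation law follows from the chain rule. The
proof needs no flows, no graded manifolds and no decomposition of the parameter.

\section{Introduction}

The infinitesimal symmetries $\delta A^I=\md\lambda^I+C^I_{JK}A^J\lambda^K$ of a
Yang-Mills theory form a Lie algebra whether or not the field equations hold. In
the Poisson Sigma Model \cite{Ikeda,SS} the $C^I_{JK}$ depend on scalar fields,
and in general the same formula then closes only on-shell. It also depends on
the choice of a frame.

Bojowald, Kotov and Strobl \cite{BKS} removed both defects for bundle maps
$\phi\colon E_1\to E_2$ between arbitrary Lie algebroids. They encode $\phi$ in
an operator $\Pi$ on the forms of the exterior sum $E=E_1\boxplus E_2$, and vary
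it by $[\Pi,L_\e]$, where $L_\e$ is the Lie derivative along a projectable
section of $E$. Their Theorem~1 says that this variation is a gauge symmetry,
that such variations close off-shell, and that for vertical $\e$ they differ from
the usual formulas by an explicit multiple of a field equation.

The proof in \cite{BKS} checks the four defining conditions of a gauge symmetry
separately. For two of them it splits $\e$ into components along $E_1$ and $E_2$
and discusses each in turn. For the local law it decomposes the variation into
two auxiliary operators, identifies the first by means of an earlier
proposition, and evaluates the second on coordinates.

Two other treatments are close to ours. Kotov and Strobl \cite{KS}, and
Gr\"utzmann and Strobl \cite{GS}, regard gauge transformations as inner
automorphisms of a $Q$-bundle and obtain closure from a derived bracket. They
work with vertical parameters, for which the variation is just $\Pi L_\e$.
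Mart\'\i nez \cite[Sec.~5]{Mar} admits all projectable sections, and moves a
field by the flow of the section on one side and the inverse flow of its
projection on the other. This requires the local flows, their morphism property
and their projectability, followed by a computation of the generator.
Projectable parameters also occur in \cite{DG}, where projectability is
expressed, as below, through the subalgebra of functions on the base.

Our argument can be read as an algebraic form of Mart\'\i nez's construction,
applied to the operator $\Pi$ of \cite{BKS}. We replace the two flows by the
single operator $1+tL_\e$ with $t^2=0$, a classical device going back at least
to Weil \cite{Weil}. This operator is defined globally, and it is an
automorphism by inspection. Conjugation with it preserves the four properties
that make $\Pi$ a solution, and the terms linear in $t$ of these properties are
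the four conditions to be proved. The local law is then read off from $\Pi L_\e$
without auxiliary operators. The closure step of \cite{BKS} is a single use of
the Jacobi identity, and we keep it as it is.

Section 2 recalls the Cartan calculus and section 3 describes fields as
projectors. The theorem is stated and proved in section 4. Only definitions are
taken from \cite{BKS}.

\section{Preliminaries}

Let $E\to M$ be a Lie algebroid with anchor $\rho$, and let
$\Omega=\Gamma(\Lambda^\cdot E^*)$. The differential $\md$ of $\Omega$ is the
derivation of degree one given on functions and 1-forms by
\begin{equation}\label{d}
\md f(\e)=\rho(\e)f\,,\qquad
\md\alpha(\e,\e')=\rho(\e)\,\alpha(\e')-\rho(\e')\,\alpha(\e)-\alpha([\e,\e'])\,.
\end{equation}
It satisfies $\md^2=0$. Brackets of operators will be graded commutators. The
contraction $\iota_\e$ is a derivation of degree $-1$, so
$L_\e:=[\md,\iota_\e]$ is a derivation of degree zero commuting with $\md$. We
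need the standard identities
\begin{equation}\label{cartan}
[L_\e,\iota_{\e'}]=\iota_{[\e,\e']}\,,\qquad [L_\e,L_{\e'}]=L_{[\e,\e']}\,.
\end{equation}
The first compares two derivations of degree $-1$, so it suffices to test it on
1-forms, where it is (\ref{d}). The second results from the first by taking the
commutator with $\md$.

From now on $E_1\to M_1$ and $E_2\to M_2$ are Lie algebroids and
$E=E_1\boxplus E_2$ is their exterior sum. This is the bundle
$E_1\times E_2\to M_1\times M_2$, whose differential extends those of both
factors. We identify forms of a factor with their pullbacks to $E$, and write
\[
\cB:=\Gamma(\Lambda^\cdot E_1^*)\subset\Omega\,,\qquad \md\cB\subset\cB\,.
\]
In \cite{BKS} this subalgebra is called $\mathrm{im}\,P_1$.

A section $\e$ of $E$ is \emph{projectable} if its $E_1$-component is a section
$s\in\Gamma(E_1)$, i.e.~does not depend on the point of $M_2$. It is
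\emph{vertical} if $s=0$. For projectable $\e$ the operator $\iota_\e$ acts on
$\cB$ as $\iota_s$. Conversely, contraction with the 1-forms in $\cB$ recovers
the $E_1$-component. Thus
\begin{equation}\label{proj}
\e\ \mbox{is projectable}\iff \iota_\e\cB\subset\cB\,.
\end{equation}
It follows that $L_\e\cB\subset\cB$ for projectable $\e$, and that $L_\e\cB=0$
for vertical $\e$.

For local formulas we take coordinates $x^\mu$ on $M_1$ and $y^i$ on $M_2$, and
a frame $b_I$ of $E_2$ with dual frame $b^I$. The structure functions of $E_2$
are defined by
\[
\md y^i=\rho^i_I\,b^I\,,\qquad \md b^I=-\tfrac12\,C^I_{JK}\,b^J\wedge b^K\,.
\]
With $\e^I:=\iota_\e b^I$, a function of $x$ and $y$, the definition of $L_\e$
gives
\begin{equation}\label{Lie}
L_\e y^i=\rho^i_I\,\e^I\,,\qquad L_\e b^I=\md\e^I+C^I_{JK}\,b^J\e^K\,.
\end{equation}

\section{Projectors and field equations}

A \emph{field} is a vector bundle map $\phi\colon E_1\to E_2$, with base map
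$\phi_0$. Let $\Pi\colon\Omega\to\Omega$ be the pullback along
\[
E\to E\,,\qquad (e_1,e_2)\mapsto (e_1,\phi(e_1))\,.
\]
This is the operator ${}^E\Phi$ of \cite{BKS}. The map depends only on $e_1$ and
leaves it unchanged. Hence $\Pi$ is a multiplicative projector onto $\cB$:
\begin{equation}\label{P}
\Pi(\omega\wedge\omega')=\Pi\omega\wedge\Pi\omega'\,,\qquad
\Pi\,\Omega\subset\cB\,,\qquad \Pi|_{\cB}=\mathrm{id}\,.
\end{equation}
As in \cite[Def.~7]{BKS}, the field is \emph{on-shell} if in addition
\begin{equation}\label{shell}
[\md,\Pi]=0\,.
\end{equation}

Locally, on a product of charts $V\times U$ with $\phi_0(V)\subset U$, the
components of the field are $X^i:=\Pi y^i$ and $A^I:=\Pi b^I$. Its field
strengths are
\begin{align*}
F^i&:=[\md,\Pi]\,y^i=\md X^i-\rho^i_I\,A^I\,,\\
F^I&:=[\md,\Pi]\,b^I=\md A^I+\tfrac12\,C^I_{JK}\,A^J\wedge A^K\,.
\end{align*}
In expressions containing the fields, structure functions are evaluated at
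$y=X(x)$. For a function $f(x,y)$ we have $\Pi f=f(x,X(x))$, and the chain rule
gives
\[
\md\Pi f=(\Pi f_{,\mu})\,\md x^\mu+(\Pi f_{,i})\,\md X^i\,,\qquad
\Pi\md f=(\Pi f_{,\mu})\,\md x^\mu+(\Pi f_{,i})\,\Pi\md y^i\,.
\]
Subtracting, we obtain
\begin{equation}\label{chain}
\Pi\md f=\md\Pi f-(\Pi f_{,i})\,F^i\,.
\end{equation}

Although the proof below does not need it, we note that (\ref{shell}) has the
expected meaning. The operator $[\md,\Pi]$ obeys a graded Leibniz rule along
$\Pi$ and annihilates $\cB$, and locally $\Omega$ is generated by $\cB$, the
functions and the $b^I$. By (\ref{chain}), therefore, (\ref{shell}) is equivalent
to $F^i=0=F^I$. These are the local equations for $\phi$ to be a morphism of Lie
algebroids.

\section{Off-shell closed gauge symmetries}

The following is the notion introduced in \cite[Defs.~6 and 7]{BKS}.

\begin{deff}\label{def}
An operator $\cV$ of degree zero on $\Omega$ is an \emph{infinitesimal gauge
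symmetry} at the field $\Pi$ if
\begin{equation}\label{G}
\cV(\omega\wedge\omega')=\cV\omega\wedge\Pi\omega'+\Pi\omega\wedge\cV\omega'\,,
\qquad \cV\,\Omega\subset\cB\,,\qquad \cV|_{\cB}=0\,,
\end{equation}
and if $[\md,\cV]=0$ whenever $\Pi$ is on-shell.
\end{deff}

It varies the components of the field by $\delta X^i:=\cV y^i$ and
$\delta A^I:=\cV b^I$. These variations are to be compared with the usual, frame
dependent ones,
\begin{equation}\label{delta0}
\delta^0_\lambda X^i=\rho^i_I\,\lambda^I\,,\qquad
\delta^0_\lambda A^I=\md\lambda^I+C^I_{JK}\,A^J\lambda^K\,,
\end{equation}
where the $\lambda^I$ are functions of $x$.

\begin{theorem}[Bojowald, Kotov, Strobl]\label{thm}
For a projectable section $\e$ of $E$ put $\delta_\e\Pi:=[\Pi,L_\e]$.
\begin{itemize}
\item[(i)] At every field, $\delta_\e\Pi$ is an infinitesimal gauge symmetry.
\item[(ii)] If $\e$ and $\e'$ are projectable, so is $[\e,\e']$, and
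$[\delta_\e,\delta_{\e'}]=\delta_{[\e,\e']}$ at every field, on-shell or not.
\item[(iii)] If $\e$ is vertical and $\lambda^I:=\Pi\e^I=\e^I(x,X(x))$, then
\begin{equation}\label{local}
\delta_\e X^i=\delta^0_\lambda X^i\,,\qquad
\delta_\e A^I=\delta^0_\lambda A^I-(\Pi\e^I_{,i})\,F^i\,.
\end{equation}
\end{itemize}
\end{theorem}

\proof
(i) Adjoin to $\Omega$ a scalar $t$ with $t^2=0$, and extend all operators
$t$-linearly to $\Omega[t]=\Omega\oplus t\Omega$. Since $L_\e$ is a derivation,
$u:=1+tL_\e$ is an algebra automorphism, with inverse $1-tL_\e$. Both $u$ and
$u^{-1}$ commute with $\md$ and preserve $\cB[t]$, because $L_\e$ does.
Consequently
\[
\Pi_t:=u^{-1}\,\Pi\,u=\Pi+t\,\delta_\e\Pi
\]
is again a multiplicative projector onto $\cB[t]$, and it commutes with $\md$ if
$\Pi$ does. That is, $\Pi_t$ satisfies (\ref{P}), and on-shell also
(\ref{shell}). The coefficients of $t$ in these four relations are the four
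conditions of Definition \ref{def}.

(ii) The operator $\iota_{[\e,\e']}=[L_\e,\iota_{\e'}]$ preserves $\cB$, so
$[\e,\e']$ is projectable by (\ref{proj}). The variation of $\delta_{\e'}\Pi$
under $\delta_\e$ is the coefficient of $t$ in $[\Pi_t,L_{\e'}]$. Hence, by the
Jacobi identity and (\ref{cartan}),
\[
[\delta_\e,\delta_{\e'}]\Pi
=[[\Pi,L_\e],L_{\e'}]-[[\Pi,L_{\e'}],L_\e]
=[\Pi,L_{[\e,\e']}]\,.
\]

(iii) Now $L_\e\cB=0$, so $\delta_\e\Pi=\Pi L_\e$. Applying $\Pi$ to (\ref{Lie})
yields
\[
\delta_\e X^i=\rho^i_I\,\lambda^I\,,\qquad
\delta_\e A^I=\Pi\md\e^I+C^I_{JK}\,A^J\lambda^K\,,
\]
and $\Pi\md\e^I=\md\lambda^I-(\Pi\e^I_{,i})F^i$ by (\ref{chain}).
$\blacksquare$

\vskip4mm

The proof in \cite{BKS} also produces local formulas for parameters that are not
vertical. They are not part of the theorem, but they follow by one
subtraction.\footnote{In the displayed formula for $[{}^EF_\phi,\iota_\e]\,b^I$ in
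that proof (arXiv version), the term containing $F^i$ should carry a plus sign.
The sign in the statement of the theorem there is correct.}

\begin{corollary}
Let $\e$ project to $s\in\Gamma(E_1)$, and put
$\lambda^I:=\Pi\e^I-\iota_sA^I$. Then
\[
\delta_\e X^i=\delta^0_\lambda X^i-\iota_sF^i\,,\qquad
\delta_\e A^I=\delta^0_\lambda A^I-(\Pi\e^I_{,i})\,F^i-\iota_sF^I\,.
\]
\end{corollary}

\proof
We have $\delta_\e\Pi=\Pi L_\e-L_s\Pi$. Since (\ref{Lie}) does not involve $s$,
the first term gives the right-hand sides of (\ref{local}), with parameter
$\Pi\e^I$. For the second, insert the definitions of $F^i$ and $F^I$ into
$L_s=\md\iota_s+\iota_s\md$ to get
\[
L_sX^i=\delta^0_{\iota_sA}X^i+\iota_sF^i\,,\qquad
L_sA^I=\delta^0_{\iota_sA}A^I+\iota_sF^I\,.
\]
The claim follows because (\ref{delta0}) is linear in the parameter.
$\blacksquare$

\vskip4mm

We end with a remark on the scope of the argument. The proof of (i) and the
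commutator computation in (ii) use the product structure of $E$ only through the
subalgebra $\cB$. They apply unchanged to any morphism of Lie algebroids
$p\colon E\to E_1$, with $\cB$ the image of $p^*$. The fields are then the bundle
maps $\sigma\colon E_1\to E$ with $p\circ\sigma=\mathrm{id}$, one sets
$\Pi=(\sigma\circ p)^*$, and the parameters are the sections with
$\iota_\e\cB\subset\cB$. No local triviality of $p$ is required.

\begin{thebibliography}{9}

\bibitem{BKS} M.~Bojowald, A.~Kotov and T.~Strobl, \emph{Lie algebroid
morphisms, Poisson Sigma Models, and off-shell closed gauge symmetries},
J.~Geom.~Phys.~{\bf 54} (2005) 400--426, arXiv:math/0406445.

\bibitem{DG} I.~Dneprov and M.~Grigoriev, \emph{Background fields in the
presymplectic BV-AKSZ approach}, arXiv:2505.09885.

\bibitem{GS} M.~Gr\"utzmann and T.~Strobl, \emph{General Yang-Mills type gauge
theories for $p$-form gauge fields: From physics-based ideas to a mathematical
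framework or From Bianchi identities to twisted Courant algebroids},
arXiv:1407.6759.

\bibitem{Ikeda} N.~Ikeda, \emph{Two-dimensional gravity and nonlinear gauge
theory}, Ann.~Phys.~{\bf 235} (1994) 435--464.

\bibitem{KS} A.~Kotov and T.~Strobl, \emph{Characteristic classes associated to
Q-bundles}, arXiv:0711.4106.

\bibitem{Mar} E.~Mart\'\i nez, \emph{Classical field theory on Lie algebroids:
Variational aspects}, arXiv:math/0410551.

\bibitem{SS} P.~Schaller and T.~Strobl, \emph{Poisson structure induced
(topological) field theories}, Mod.~Phys.~Lett.~{\bf A9} (1994) 3129--3136.

\bibitem{Weil} A.~Weil, \emph{Th\'eorie des points proches sur les vari\'et\'es
diff\'erentiables}, in: G\'eom\'etrie diff\'erentielle (Strasbourg, 1953), CNRS,
Paris, 111--117.

\end{thebibliography}

\end{document}
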